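\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\def\rr{{\mathbb R}}
\def\cl{{\mathcal L}}
\def\cn{{\mathcal N}}
\def\ca{{\mathcal A}}
\def\lz{\lambda}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\cp{\operatorname{cap}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{\Large\bf UNIQUE CONTINUATION FOR DIRICHLET EIGENFUNCTIONS ON FINE DOMAINS
AND APPLICATIONS TO COURANT'S THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\sc Abstract.}
A fine domain is a connected open set for the fine topology of potential theory.
Up to polar sets, fine domains are the quasi-connected quasi-open sets of shape
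optimization. This paper first shows that a Dirichlet eigenfunction of a bounded
planar fine domain cannot vanish on a subset of positive measure. It then shows
that unique continuation fails in every dimension $n\ge4$: there is a bounded fine
domain whose second eigenfunction vanishes on a Euclidean ball contained in it.
As applications, Courant's nodal domain theorem and the strict domain monotonicity
of eigenvalues hold on planar fine domains, and both fail when $n\ge4$, where a
$k$-th eigenfunction can have $2k-2$ nodal domains or more. The case $n=3$ is not
settled.

\smallskip
\noindent{\it Mathematics Subject Classification.} Primary 35B60; Secondary 31C40, 35P05, 49Q10.

\noindent{\it Key words and phrases.} Fine domain, quasi-open set, Dirichlet
eigenfunction, unique continuation, nodal domain, capacity.
\end{minipage}
\end{center}

\section{Introduction}

An eigenfunction of the Dirichlet Laplacian on a connected open set is real
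analytic, and so cannot vanish on a subset of positive measure. This unique
continuation property enters several basic results of spectral theory. For
example, it is used to prove Courant's nodal domain theorem and the strict
monotonicity of eigenvalues with respect to the domain.

However, open sets form too small a class for variational problems. The existence
theorem of Buttazzo and Dal Maso \cite{bd} produces optimal shapes which are only
quasi-open, and regularity theory starts from this class; see \cite{bmpv,kl}. Up
to a polar set, a quasi-connected quasi-open set is a fine domain, and the
Dirichlet Laplacian on such sets was studied by Fuglede \cite{f99}. The complement
of a fine domain may be dense, so analyticity is not available. One is thus led to
the following question: {\it can a Dirichlet eigenfunction of a bounded fine
domain vanish on a subset of positive measure?}

For the first eigenfunction the answer is no, by the minimum principle; see Fusco,
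Mukherjee and Zhang \cite{fmz}. For higher eigenfunctions, to our knowledge, the
answer was not known in any dimension $n\ge2$. In the abstract Courant theorem of
Keller and Schwarz \cite{ks}, unique continuation is a hypothesis. Lyons \cite{ly}
showed that finely harmonic functions need not have this property, but such
functions are not required to vanish on the complement of the domain. For
Schr\"odinger operators, Jerison and Kenig \cite{jk} proved unique continuation
for potentials in $L^{n/2}_{\rm loc}$, $n\ge3$, while Kenig and Nadirashvili
\cite{kn} and Koch and Tataru \cite{kt} gave counterexamples with more singular
potentials. These results do not decide the question either. The Dirichlet
condition corresponds to a potential with the values $0$ and $+\infty$, and it
imposes a maximum principle which those counterexamples violate.

The purpose of this paper is to answer the question in every dimension other than
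three. The paper is arranged in the following way.

In Section 2, we collect the facts from fine potential theory which are needed.

In Section 3, we prove that unique continuation from sets of positive measure
holds when $n=2$; see Theorem \ref{t3.1} below. We use a stream function, as in
the work of Alessandrini \cite{al}, together with the $\log\log$ argument of
Manfredi and Villamor \cite{mv} for mappings of finite distortion.

In Section 4, which contains the main result, we show that even unique
continuation from open balls fails when $n\ge4$; see Theorem \ref{t4.1} below.
Infinitely many layers of thin tubes carry the eigenfunction from a large
reservoir into a chamber, and release it there through small apertures. Each layer
almost cancels what the previous layers have left. Successive corrections of this
kind appear in Wolff \cite{wo} and in \cite{kn}. Here each correction must have a
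prescribed sign pattern and must be produced by the domain itself. We achieve the
first by adding a rapid oscillation, and the second by a fixed point argument on
the radii of all the apertures.

In Section 5, we apply these results to Courant's theorem and to strict domain
monotonicity; see Propositions \ref{p5.1} and \ref{p5.2} below.

We end with some notation. All functions are real valued. The letters $C$ and $c$
stand for positive constants which may change at each occurrence. We write
$f\ls g$ for $f\le Cg$, and $\chi_E$ for the characteristic function of $E$. The
$H^1$-capacity is denoted by $\cp$, and ``q.e.'' means outside a set of capacity
zero (a polar set). Sobolev functions are always taken quasi-continuous.

\section{Preliminaries}

\begin{defn}
The fine topology on $\rr^n$ is the coarsest topology in which all superharmonic
functions are continuous. A fine domain is a nonempty finely open and finely
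connected set. For a bounded nonempty finely open set $U$, put
$$H^1_0(U)\equiv\{v\in H^1(\rr^n):\ v=0\ \hbox{q.e. outside}\ U\}.$$
An $H^1$ function $u$ solves $-\Delta u=\lz u$ in $U$ if
$\int\nabla u\cdot\nabla v=\lz\int uv$ for all $v\in H^1_0(U)$. A nonzero solution
$u\in H^1_0(U)$ is an eigenfunction, and
$\lz_1(U)\le\lz_2(U)\le\cdots$ are the eigenvalues.
\end{defn}

We use the following known facts.

(P1) (\cite{f72,ag,km}) The fine topology is locally connected, and Euclidean
domains are fine domains. A fine domain minus a polar set is a fine domain.
Nonempty finely open sets have positive measure. A union of finely open sets
differs from a countable subunion by a polar set. An $H^1$ function is finely
continuous at q.e.\ point, and q.e.\ point is a Lebesgue point of it.

(P2) (Wiener's criterion, \cite{ag}) Let $n\ge3$, and let $T_j$ be compact subsets
of a fixed ball with $x\notin T_j$. If
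$\sum_j\dist(x,T_j)^{2-n}\cp(T_j)<\infty$, then $\bigcup_jT_j$ is thin at $x$,
that is, its complement is a fine neighborhood of $x$. An open half-ball is not
thin at its center, and neither is an open cone at its vertex.

(P3) (\cite{km,f99}) If $U$ is finely open and $v\in H^1(\rr^n)$ vanishes q.e.\ on
the fine boundary of $U$, then $v\chi_U\in H^1_0(U)$. Hence the weak comparison
principle holds for $-\Delta-\lz$ in $U$ when $\lz<\lz_1(U)$, boundary values
being understood q.e.\ on the fine boundary.

(P4) (\cite[Section 2]{bmpv}, \cite{fmz}) An eigenfunction satisfies
$\|u\|_\infty\le2\lz^{n/4}\|u\|_2$ and $\Delta u^\pm\ge-\lz u^\pm$ in $\rr^n$.
A bounded fine domain has a first eigenfunction which is positive q.e.\ in it.

(P5) (\cite{bb}) A Sobolev function on a fine domain whose gradient vanishes a.e.\
is constant a.e.

By (P4), an eigenfunction $u$ is a difference of locally bounded subharmonic
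functions, and so has a finely continuous representative. Its nodal domains are
the fine components of $\{x\in U:\ u(x)\ne0\}$.

\begin{lem}\label{l2.1}
Let $U_i$ and $U$ be nonempty finely open subsets of a fixed ball with
$\cp(U_i\triangle U)\to0$. Then $\lz_k(U_i)\to\lz_k(U)$ for every $k$. If
$\lz_k(U)$ is simple, then the normalized $k$-th eigenfunctions converge in $H^1$,
up to sign.
\end{lem}

\begin{proof}
Choose $0\le\theta_i\le1$ with $\theta_i=1$ q.e.\ on $U_i\triangle U$ and
$\theta_i\to0$ in $H^1$. If $v\in H^1_0(U)$ is bounded, then
$(1-\theta_i)v\in H^1_0(U_i)$ tends to $v$ in $H^1$. If $v_i\in H^1_0(U_i)$ are
bounded in $H^1\cap L^\infty$, then $(1-\theta_i)v_i\in H^1_0(U)$, so weak limits
of $v_i$ lie in $H^1_0(U)$. By (P4), Rellich's theorem and the min-max principle,
the eigenvalues converge and weak limits of normalized eigenfunctions are
normalized eigenfunctions. The convergence is strong because the Dirichlet
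integrals converge.
\end{proof}

\section{Unique continuation in the plane}

In this section, we prove the following result.

\begin{thm}\label{t3.1}
Let $\Omega\subset\rr^2$ be a bounded fine domain and $u$ an eigenfunction of
$\Omega$. Then $u\ne0$ a.e.\ in $\Omega$.
\end{thm}

Let $\lz$ be the eigenvalue of $u$, and let $\varphi$ be a positive first
eigenfunction. Fix a disc $B$ meeting $\Omega$ with $\lz_1(B)>\lz$. Let $w$ solve
$-\Delta w=\lz w$ in $\Omega\cap B$ with $w-|u|-\varphi\in H^1_0(\Omega\cap B)$.
Comparison with the subsolutions $\pm u+\varphi$ and with a positive radial
solution on $\overline B$ gives $|u|+\varphi\le w\le C$. Set
$$X\equiv w\nabla u-u\nabla w,\qquad\hbox{so that}\qquad
|X|\le w(|\nabla u|+|\nabla w|).$$
Testing the equations of $u$ and $w$ with $\phi w$ and $\phi u$, where
$\phi\in C_c^\infty(B)$, shows that $X$ is divergence free in the whole disc $B$.
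Thus $X=(\partial_2\psi,-\partial_1\psi)$ for some $\psi\in H^1(B)$. For
$\epsilon>0$, define
$$F_\epsilon\equiv\big(u/\max\{w,\epsilon\},\ \psi\big)\in H^1(B;\rr^2).$$

\begin{lem}\label{l3.1}
Let $c_0>0$, $G\equiv\{x\in B:\ w(x)>c_0\}$, $F\equiv F_{c_0}$, $z\in\rr^2$ and
$\rho\equiv|F-z|$. Let $\phi\ge0$ be Lipschitz with compact support in $B$, and
suppose that $\nabla\phi=0$ a.e.\ outside $G$. Let $\Theta$ be nondecreasing,
continuous and piecewise $C^1$ on $[0,\infty)$, zero near $0$ and constant near
$\infty$. Then
\begin{equation}\label{3.1}
\int_G\phi\,\frac{\Theta'(\rho)}\rho\,|DF|^2
\le C\int_G|\nabla\phi|\,\frac{\Theta(\rho)}\rho\,|DF|,
\end{equation}
where $\Theta'\equiv0$ at the break points and $C$ depends only on $c_0$ and
$\|w\|_\infty$.
\end{lem}

\begin{proof}
By approximation and Fatou's lemma, we may assume that $\Theta$ is smooth. Let
$\omega\equiv\Theta(|\cdot-z|)\,d\theta$, where $\theta$ is the polar angle about
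$z$. This is a smooth form with bounded derivatives. Hence, for $\epsilon<c_0$ and
$\rho_\epsilon\equiv|F_\epsilon-z|$, Stokes' formula for $H^1$ maps gives
$$\int_B\phi\,\frac{\Theta'(\rho_\epsilon)}{\rho_\epsilon}\det DF_\epsilon
=-\int_Bd\phi\wedge F_\epsilon^*\omega
\le\int_G|\nabla\phi|\,\frac{\Theta(\rho)}\rho\,|DF|.$$
On $\{w>\epsilon\}$ we have $\det DF_\epsilon=|X|^2/w^2\ge0$. On $G$ we have
$F_\epsilon=F$, and this determinant is comparable to $|DF|^2=|X|^2(1+w^{-4})$. On
$\{w\le\epsilon\}$,
$$|\det DF_\epsilon|\le|\nabla u|(|\nabla u|+|\nabla w|)\chi_{\{0<w\le\epsilon\}},$$
which tends to $0$ in $L^1$. Letting $\epsilon\to0$ yields \eqref{3.1}.
\end{proof}

Admissible functions $\phi$ are obtained from circles. If $x$ is a Lebesgue point
of $w$, then the Sobolev inequality on circles gives, as $r\to0$,
$$\frac1r\int_r^{2r}\sup_{\partial B(x,s)}|w-w(x)|\,ds
\ls\frac1{r^2}\int_{B(x,2r)}|w-w(x)|+\|\nabla w\|_{L^2(B(x,2r))}\to0.$$
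So, if also $x\in G$, the radii $s$ with $\partial B(x,s)\subset G$ have density
one at $0$. Let $\mathcal R$ be a compact set of small such radii with
$|\mathcal R|>0$. Then
\begin{equation}\label{3.2}
\phi_{\mathcal R}(x')\equiv|\mathcal R\cap(|x'-x|,\infty)|/|\mathcal R|
\end{equation}
is admissible in Lemma \ref{l3.1} and equals $1$ near $x$.

\begin{lem}\label{l3.2}
Quasi-every point $x_0\in\Omega\cap B$ lies in a fine domain $G_0\subset\Omega$ on
which either $u=0$ a.e.\ or $u\ne0$ a.e.
\end{lem}

\begin{proof}
By (P1) and (P4), we may assume that $w$ is finely continuous at $x_0$, that $x_0$
is a Lebesgue point of $w$, and that $c_0\equiv w(x_0)/2>0$. Let $\phi_0$ be a
function \eqref{3.2} centered at $x_0$, equal to $1$ on a disc $B_0$ about $x_0$.
Choose a fine domain $G_0$ with $x_0\in G_0\subset G\cap B_0\cap\Omega$.

We first claim that, for each $z\in\rr^2$, either $F=z$ a.e.\ in $G_0$ or $F\ne z$
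a.e.\ in $G_0$. Let $\Theta_0(\rho)\equiv1/\log(e/\min\{\rho,1\})$, so that
$\Theta_0'=\Theta_0^2/\rho$ on $(0,1)$. Apply \eqref{3.1} with $\phi=\phi_0^2$ and
$\Theta=(\Theta_0-\epsilon)^+$, use the Cauchy--Schwarz inequality, and let
$\epsilon\to0$. This gives
\begin{equation}\label{3.3}
\int_{G\cap B_0\cap\{0<\rho<1\}}\frac{|DF|^2}{\rho^2\log^2(e/\rho)}<\infty.
\end{equation}
The $H^1(B)$ functions $\min\{1,\,k^{-1}\log\log(e/\min\{\rho,1\})\}$ converge
boundedly to $\chi_{\{F=z\}}$ as $k\to\infty$. By \eqref{3.3}, their gradients
tend to $0$ in $L^2(G_0)$. The claim now follows from (P5).

Suppose that $Z\equiv\{x\in G_0:\ u(x)=0\}$ has positive measure. Let $x_1\in Z$
be a density point of $Z$ and a Lebesgue point of $w$ and $|\nabla w|$, and write
$B_r\equiv B(x_1,r)$. The H\"older, Sobolev and Caccioppoli inequalities give
$$\int_{B_r}u^2\le|B_r\setminus Z|^{1/2}\|u\|_{L^4(B_r)}^2
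\ls\Big(\frac{|B_r\setminus Z|}{r^2}\Big)^{1/2}\int_{B_{2r}}u^2.$$
By iteration, $\|u\|_{H^1(B_r)}=O(r^M)$ for every $M$. The same then holds for
$\|\nabla\psi\|_{L^1(B_r)}=\|X\|_{L^1(B_r)}$. By the Poincar\'e inequality, there
is a point $z=(0,z_2)$ such that
\begin{equation}\label{3.4}
\int_{B_r}|F-z|=O(r^M)\quad\hbox{for every}\ M.
\end{equation}
If $F=z$ a.e.\ in $G_0$, then $u=0$ a.e.\ in $G_0$, as desired. By the claim, it
remains to rule out that $F\ne z$ a.e.\ in $G_0$.

In that case, for a set of radii of density one at $0$, the circle $\partial B_r$
lies in $G\cap B_0$ and $\rho$ does not vanish identically on it. By \eqref{3.3}
and absolute continuity, $\rho$ has no zero on almost every such circle. Hence
there is a function \eqref{3.2} centered at $x_1$ whose gradient is carried by
circles on which $\rho$ is bounded below by a positive constant. Let it equal $1$
on $B_{R_1}$, and put $s\equiv\log(1/\rho)$. Taking $\Theta=\min\{1,(2-s/T)^+\}$
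in \eqref{3.1}, we obtain
\begin{equation}\label{3.5}
\int_{G\cap B_{R_1}\cap\{T<s<2T\}}|\nabla s|^2\le C_1T\quad\hbox{for all}\ T>0.
\end{equation}
Since $\int_{B_R}|\nabla w|\,|x-x_1|^{-1}dx\to0$ as $R\to0$, we can fix $R<R_1$
with two properties: $\rho$ has a positive minimum on $\partial B_R$, and the
radial segments of $B_R$ lie in $G$ for a set of directions of measure at least
$\pi$.

Given $M$, let $r$ be small and $T\equiv\frac M2\log(1/r)$. Then $s<T$ on
$\partial B_R$. By \eqref{3.4}, at least half of these segments contain a point of
$B_r\setminus B_{r/2}$ at which $s\ge2T$. The Cauchy--Schwarz inequality along
them and \eqref{3.5} give
$$\tfrac\pi2\,T^2\le C_1T\log(2R/r).$$
Letting $r\to0$ yields $M\le4C_1/\pi$. This is a contradiction, since $M$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
Let $\Omega_0$ be the union of the fine domains in $\Omega$ on which $u=0$ a.e.,
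and $\Omega_1$ the union of those on which $u\ne0$ a.e. By (P1) and Lemma
\ref{l3.2}, these finely open sets are disjoint and cover $\Omega$ up to a polar
set. So one of them is empty. By (P1) again, $u=0$ a.e.\ in $\Omega_0$ and $u\ne0$
a.e.\ in $\Omega_1$. As $u$ is not identically zero, $\Omega_0=\emptyset$.
\end{proof}

\section{Failure of unique continuation when $n\ge4$}

This section has four subsections. We introduce a family of fine domains in
Subsection 4.1, find the boundary data which each layer should produce in
Subsection 4.2, and estimate what it can produce in Subsection 4.3. In Subsection
4.4 we match the two and obtain the following theorem.

\begin{thm}\label{t4.1}
Let $n\ge4$. There exists a bounded fine domain $\Omega\subset\rr^n$ such that
$\lz_2(\Omega)$ is simple and its eigenfunction vanishes identically on a
Euclidean ball contained in $\Omega$.
\end{thm}

We write $x=(t,y)\in\rr\times\rr^{n-1}$ and $I\equiv(0,\pi)$. Open balls of
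$\rr^{n-1}$ are denoted by $D(q,r)$, and $D_r\equiv D(0,r)$. Let
$\cl\equiv-\Delta-\lz$, where always $0<\lz\le1/8$. In the slab $-1<t<\pi+1$, the
function $\vartheta\equiv\cos(t/2-\pi/4)$ satisfies $\vartheta\ge1/4$ and
$\cl\vartheta\ge\vartheta/8$. So, on every bounded finely open subset of this
slab, the comparison principle holds and
\begin{equation}\label{4.1}
\sup|v|\ls\sup|\hbox{boundary values of}\ v|+\sup|\cl v|.
\end{equation}

\subsection{A family of fine domains}

{\it The reservoir.} Fix $\tau>0$ so small that the three lowest eigenvalues
$\mu_1<\mu_2<\mu_3$ of $(-1,1)\times D_\tau$ all come from the first eigenfunction
of $D_\tau$. For large $L$, let
$$K\equiv(\tfrac\pi2-L,\tfrac\pi2+L)\times D_{\tau L},\quad Q\equiv I\times D_3,
\quad R\equiv K\setminus\big(\overline Q\cup\{|y|\le\tfrac12\}\big),$$
and $R^+\equiv R\cap\{t>\pi/2\}$. After scaling by $1/L$, the set $K\setminus R$
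shrinks to a segment, which is polar. By Lemma \ref{l2.1}, $L^2\lz_1(R)\to\mu_1$
and $L^2\lz_1(R^+)\to\mu_2$. Fix any $L$ so large that
$$\lz_1(R)<\lz_2(K)\quad\hbox{and}\quad\lz_1(R^+)<\min\{\lz_3(K),1/8\}.$$
The normalized odd extension $u_R$ of the positive first eigenfunction of $R^+$ is
then the second eigenfunction of $R$. It is also the second eigenfunction of the
disjoint union $R\cup Q$, since $\lz_1(Q)>1$. By monotonicity, $\lz_2(U)$ is
simple and less than $1/8$ whenever $R\subset U\subset K$.

\medskip
{\it The tubes.} Let $j_0$ be a large integer. From now on, constants depend only
on $n$ and $L$, and inequalities valid for large $j$ are ensured by increasing
$j_0$. For $j\ge j_0$, set
$$\varrho_j\equiv1+\frac1j,\qquad\sigma_j\equiv\frac{\varrho_{j-1}+\varrho_j}2,
\qquad\delta_j\equiv j^{-3},\qquad r_j\equiv j^{-4n},$$
$$\nu_j\equiv j^{4n+4},\qquad\eta_j\equiv\exp(-j^{4n+1}),\qquad
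b_j\equiv\eta_j^{1/2}.$$
The index $j$ is omitted when it is fixed. Note that
$b\ll1/\nu\ll r\ll\delta\ll j^{-2}$, and that $\sigma_j-\varrho_j$ and
$\varrho_j-\sigma_{j+1}$ are comparable to $j^{-2}$.

Let $Y_j$ be a maximal $\delta_j$-separated subset of $\partial D_{\varrho_j}$.
The $j$-th layer of tubes, its lateral surface, and the chamber are
$$T_j\equiv\bigcup_{q\in Y_j}\overline I\times\overline{D(q,r_j)},\qquad
\Sigma_j\equiv\bigcup_{q\in Y_j}I\times\partial D(q,r_j),\qquad
O\equiv Q\setminus\bigcup_{j\ge j_0}T_j.$$
Since $n\ge4$,
\begin{equation}\label{4.2}
\cp(T_j)\ls\delta_j^{2-n}r_j^{n-3}\le j^{-n-6}.
\end{equation}
The distance from $T_j$ to $\Pi\equiv I\times\partial D_1$ is at least $1/(2j)$.
By (P2), $\bigcup_jT_j$ is thin at every point of $\Pi$. In particular, $O$ is
finely open.

We divide each tube into a positive and a negative part. Fix a unit vector
$e\in\rr^{n-1}$. For $q\in Y_j$, let $D^\pm\equiv D(q\pm re/2,\,r/8)$,
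$I^\pm\equiv\{t\in I:\ \pm\sin\nu t>0\}$ and
$$V_q^\pm\equiv(I\times D^\pm)\cup
\big(I^\pm\times[D(q,r)\setminus\overline{D^\mp}]\big).$$
These two sets are disjoint, open and connected. We call $\{\pi\}\times D^+$ the
inlet of $V_q^+$, and $\{0\}\times D^-$ the inlet of $V_q^-$.

\medskip
{\it The apertures.} A {\it window} of the $j$-th layer is a component of
$$\Sigma_j\cap\{\dist(\nu t,\pi\mathbb Z)>\pi/3\}.$$
Its sign is the sign of $\sin\nu t$ on it. Its {\it collar} $\cn$ is the component
containing it of
$$\{t\in I:\ \dist(\nu t,\pi\mathbb Z)>\pi/6\}\times\{d<1/\nu\},\qquad
d\equiv\big||y-q|-r\big|.$$
Using a net of mesh $4b$, divide each window into finitely many Borel cells $E_z$
of diameter $\ls b$ such that $z\in\Sigma_j$ and
$\Sigma_j\cap B(z,2b)\subset E_z$. Let $\ca$ be the product, over the cells of all
layers, of the intervals $[0,b_j]$, with the product topology. For
$a=(a_z)\in\ca$, the {\it aperture} in $E_z$ is $\Sigma_j\cap B(z,a_z)$. It is
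empty when $a_z=0$.

Let $\Omega_a$ be the union of $R$, $O$, all the sets $V_q^\pm$ with their inlets,
and all the apertures. The set $\Omega_a\setminus\Pi$ is open, and $\Omega_a$ is
finely open. Put $\lz_a\equiv\lz_2(\Omega_a)$, and let $u_a$ be the normalized
second eigenfunction with $\int u_au_R\ge0$. Finally, let
$$A^+\equiv(\pi,\pi+1)\times\{3/4<|y|<2\},\qquad
S^+\equiv\partial A^+\cap\{t>\pi\},$$
and let $A^-$ and $S^-$ be their reflections in the plane $t=\pi/2$.

\begin{lem}\label{l4.1}
If $j_0$ is large, then the following statements hold.

{\rm(i)} $\pm u_a\ge c\dist(t,I)$ on $S^\pm$ for all $a\in\ca$.

{\rm(ii)} The map $a\mapsto(\lz_a,u_a)\in\rr\times H^1(\rr^n)$ is continuous.

{\rm(iii)} If $a\ne0$, then $\Omega_a$ is a fine domain.
\end{lem}

\begin{proof}
The sets $\Omega_a$ and $R\cup Q$ agree outside $\bigcup_{j\ge j_0}T_j$. By
\eqref{4.2} and Lemma \ref{l2.1}, $u_a\to u_R$ in $H^1$ as $j_0\to\infty$,
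uniformly in $a$. In particular, $\int u_au_R\ge1/2$. Near $\overline{S^\pm}$, the
boundary of $R$ is flat and contains no inlet. So the convergence holds in $C^1$
up to the boundary there, and (i) follows from Hopf's lemma for $u_R$.

Suppose that $a'\to a$. Outside a tail $\bigcup_{j>M}T_j$, the set
$\Omega_{a'}\triangle\Omega_a$ consists of finitely many bands, each shrinking to
a point or to a compact submanifold of codimension two. Hence
$\cp(\Omega_{a'}\triangle\Omega_a)\to0$, and Lemma \ref{l2.1} gives (ii).

If $a\ne0$, the open set $\Omega_a\setminus\Pi$ has exactly two components, one of
which is $I\times D_1$. By (P2), each point of $\Pi$ lies in the fine closure of
both. Together with (P1), this gives (iii).
\end{proof}

\subsection{Boundary data with prescribed signs}

Let $g$ be a function on finitely many of the surfaces $\Sigma_j$ which is the
trace of an element of $H^1_0(Q)$. We denote by $Pg$ the solution of $\cl v=0$ in
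$O$ with boundary values $g$ there and $0$ elsewhere. Set
$$\|v\|_j\equiv\sup\{|v(t,y)|:\ (t,y)\in O,\ |y|\le\sigma_j\}.$$

\begin{lem}\label{l4.2}
Let $h=Pg$, where $g$ is carried by $\bigcup_{i<j}\Sigma_i$. There is a Lipschitz
function $\gamma=\gamma_j[h,\lz]$ on $\Sigma_j$, depending continuously in the
uniform norm on $(h,\lz)\in L^2(O)\times(0,1/8]$, such that

{\rm(i)} $\gamma$ vanishes outside the windows, $\pm\gamma\ge0$ on the windows of
sign $\pm$, $\gamma$ is not identically zero, and $|\gamma|\ls\eta_j^{3/4}$;

{\rm(ii)} if $\|h\|_j\le\eta_j$, then $\|h+P\gamma\|_{j+1}\le\eta_{j+1}/2$.
\end{lem}

\begin{proof}
We first cancel $h$ without regard to signs. Let $\xi(y)$ be a smooth cut-off
function at scale $\delta$, equal to $0$ for $|y|\le\varrho_j+\delta$ and to $1$
for $|y|\ge\varrho_j+2\delta$. Then $f\equiv\cl(\xi h)$ is supported in a shell at
distance $\gs\delta$ from all tubes. Interior estimates, after odd reflection at
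$t=0$ and $t=\pi$, give $|f|\ls\delta^{-2}\|h\|_j$.

Split this shell into at most $j^C$ disjoint sets $G_i\subset B(z_i,5\delta)$ with
$z_i\in I\times Y_j$. Let $\Gamma$ be the real part of the outgoing fundamental
solution of $\cl$. The function $\Gamma(x)\cosh(\sqrt\lz s)$ is harmonic in
$(x,s)$ for $x\ne0$, so
$$|\partial^\alpha\Gamma(x)|\le C^{|\alpha|+1}\alpha!\,|x|^{2-n-|\alpha|},
\qquad0<|x|\le1.$$
Let $m\equiv\lceil j^{4n+1/2}\rceil$ and
$$w_i(x)\equiv\int_{G_i}\Big[\Gamma(x-z)-\sum_{|\alpha|\le m}
\partial^\alpha\Gamma(x-z_i)\frac{(z_i-z)^\alpha}{\alpha!}\Big]f(z)\,dz.$$
Away from $z_i$, the function $w_i$ is $C^1$ and $\cl w_i=f\chi_{G_i}$. For a
large constant $A_0$, the bounds on $\partial^\alpha\Gamma$ and Taylor's formula
give
\begin{align*}
|w_i|+\delta|\nabla w_i|&\ls2^{-m}\|h\|_j
&&\hbox{if}\ A_0\delta\le|x-z_i|\le2A_0\delta,\\
|w_i|&\le(C\delta/r)^{m+n}\|h\|_j&&\hbox{if}\ r\le|x-z_i|\le2A_0\delta.
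\end{align*}
Let $\zeta_i$ be a cut-off function supported in $B(z_i,2A_0\delta)$ and equal to
$1$ on $B(z_i,A_0\delta)$. Set $W_0\equiv\sum_i\zeta_iw_i$ and
$$W(t,y)\equiv W_0(t,y)-W_0(-t,y)-W_0(2\pi-t,y).$$
Then $W$ vanishes at $t=0$ and $t=\pi$, and also where
$||y|-\varrho_j|\ge2A_0\delta$. Its poles lie on the axes of the tubes, and
$|\cl W-f|\le j^C2^{-m}\|h\|_j$ in $O$.

Put $\gamma_0\equiv-W|_{\Sigma_j}$. The functions $h+P\gamma_0$ and $\xi h-W$ have
the same boundary values in $O$, and the second one vanishes for
$|y|\le\sigma_{j+1}$. By \eqref{4.1},
\begin{equation}\label{4.3}
\|h+P\gamma_0\|_{j+1}\le j^C2^{-m}\|h\|_j,\qquad
\|\gamma_0\|_\infty\le e^{Cm\log j}\|h\|_j.
\end{equation}

We now correct the signs. Let $\gamma_1$ be the partial sum, over $l\le\nu/2$, of
the expansion of $\gamma_0$ in the functions $\sin lt$. Let $\gamma_1^*$ be
$\gamma_1$ truncated at the levels $\pm\eta_j^{3/4}/2$. Fix a smooth odd function
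$\beta$ with $\beta(s+\pi)=-\beta(s)$, whose restriction to $[0,\pi]$ is
nonnegative, is supported in $[\pi/3,2\pi/3]$, and has mean value $1$. Define
$$\gamma\equiv\gamma_1^*\,|\beta(\nu t)|+\eta_j^{3/4}\beta(\nu t).$$
Then (i) holds. The continuous dependence follows from the formulas above and from
interior estimates for $h$.

Suppose that $\|h\|_j\le\eta_j$. Since $m\log j=o(j^{4n+1})$, \eqref{4.3} gives
$|\gamma_1|\le\nu\|\gamma_0\|_\infty\le\eta_j^{3/4}/2$, and so
$\gamma_1^*=\gamma_1$. Now $|\beta(\nu t)|-1$ is a cosine series with frequencies
at least $2\nu$, and $\beta(\nu t)$ is a sine series with frequencies at least
$\nu$. Hence $\gamma-\gamma_0$ contains only the modes $\sin lt$ with $l>\nu/2$.

Since $O=I\times O'$ is a product, we can write
$P(\gamma-\gamma_0)=\sum_{l>\nu/2}v_l(y)\sin lt$. Here
$(-\Delta+l^2-\lz)v_l=0$ in $O'$, $|v_l|\le1$, and $v_l$ has zero boundary values
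on the other layers. The function $\exp(l[|y|^2-(\varrho_j-r)^2]/8)$ is a
supersolution for $|y|<\varrho_j-r$, so it dominates $|v_l|$ there. Therefore
$$\|P(\gamma-\gamma_0)\|_{j+1}\le\sum_{l>\nu/2}e^{-clj^{-2}}
\le j^C\exp(-cj^{4n+2})\le\eta_{j+1}/4.$$
Moreover, $\log(\eta_j/\eta_{j+1})\ls j^{4n}=o(m)$. So the first bound in
\eqref{4.3} is also at most $\eta_{j+1}/4$, which proves (ii).
\end{proof}

The next lemma shows that only the integrals of the data over the cells matter.

\begin{lem}\label{l4.3}
If $g$ is carried by the windows of $\Sigma_j$ and has integral zero over each
cell, then $\|Pg\|_{j+1}\le j^Cb_j\|g\|_{L^1(\Sigma_j)}$.
\end{lem}

\begin{proof}
By linearity, we may assume that $g$ is carried by a single tube, with axis
$I\times\{q\}$. Let $v$ solve $\cl v=0$ in $I\times\{r<|y-q|<4r\}$, with boundary
values $g$ on the inner surface and $0$ elsewhere. Let $x=(t,y)$ satisfy
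$3r/2\le|y-q|\le7r/2$. The Green function with pole $x$ is $O(r^{2-n})$ near the
inner surface. By odd reflection in $t$ and boundary estimates at scale $r$, the
Poisson kernel is Lipschitz on that surface with constant $O(r^{-n})$. The
cancellation on the cells then gives $|v(x)|\ls r^{-n}b\|g\|_{L^1}$.

Let $\xi(y)$ be a cut-off function equal to $1$ for $|y-q|\le2r$ and to $0$ for
$|y-q|\ge3r$. Then $Pg-\xi v$ has zero boundary values in $O$, and
$|\cl(\xi v)|\ls r^{-n-2}b\|g\|_{L^1}$. Since $\xi=0$ for $|y|\le\sigma_{j+1}$,
the lemma follows from \eqref{4.1}.
\end{proof}

\subsection{Estimates at the apertures}

In this subsection, $a\in\ca$ is arbitrary, $u\equiv u_a$ and $\lz\equiv\lz_a$.

\begin{lem}\label{l4.4}
There are constants $\kappa\in(0,1)$ and $C_2$ such that, with
$\ell_j\equiv\exp(-C_2j^{4n})$,

{\rm(i)} $|u|\le\eta_j^\kappa$ on $\Sigma_j$;

{\rm(ii)} $\pm u\ge\ell_j\,d$ on $\partial\cn\cap V_q^\pm$ for each collar $\cn$
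of sign $\pm$ on a tube $q\in Y_j$.
\end{lem}

\begin{proof}
Let $E_z$ be a cell and $M(s)\equiv\sup_{B(z,s)}|u|$. The doubled apertures are
disjoint. So, for $2b\le s\le1/\nu$, the function $u$ vanishes on a part of
$\Sigma_j\cap B(z,s)$ of area $\gs s^{n-1}$, and hence of capacity $\gs s^{n-2}$.
By (P4), $|u|\le C$ and $|u|+C|x-z|^2$ is subharmonic. Comparison with the
capacitary potential of that part in $B(z,4s)$ gives
$$M(s)\le(1-c)M(4s)+Cs^2.$$
By iteration, $M(2b)\ls(\nu b)^{\kappa_0}$ for some $\kappa_0\in(0,1)$. This
proves (i) with $\kappa\equiv\kappa_0/3$.

We prove (ii) for the positive sign, the other case being the same. Let $U$ be the
open set formed by $A^+$, all the sets $V_q^+$ and their inlets. By thinness, the
fine boundary of $U$ does not meet $\Pi$. So $u$ vanishes on this boundary except
on $S^+$ and on the positive windows. Let $v_0$ solve $\cl v_0=0$ in $U$ with
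boundary values $u$ on $S^+$ and $0$ elsewhere. For $i\ge j_0$, let $v_i$ be the
solution with boundary values $u$ on the positive windows of the $i$-th layer and
$0$ elsewhere. All these data are products of $u$ with smooth cut-off functions.
By (i) and \eqref{4.1},
$$|v_i|\ls\eta_i^\kappa\qquad\hbox{and}\qquad u=v_0+\sum_{i\ge j_0}v_i
\quad\hbox{in}\ U.$$

By Lemma \ref{l4.1} (i) and comparison, $v_0\ge0$ in $U$ and $v_0\ge c(t-\pi)$ in
$A^+$. Start from the point $(\pi+r,\,q+re/2)$, where $v_0\gs r$. A Harnack chain
of $O(1/r)$ balls runs along the axis of $I\times D^+$. A further chain of
$O(\nu r)$ balls, of radius comparable to $1/\nu$, reaches any point of
$\cn\cap V_q^+$ at distance $\gs1/\nu$ from $\Sigma_j$. Since
$1/r+\nu r\le2j^{4n}$, Harnack's inequality and Hopf's barrier give, for a
suitable $C_2$,
\begin{equation}\label{4.4}
v_0\ge2\ell_j\,d\quad\hbox{on}\ \overline\cn\cap V_q^+.
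\end{equation}

Now let $\cn$ be a positive collar of the $i$-th layer. The function $v_i$
vanishes on $\Sigma_i$ within distance $c/\nu_i$ of $\partial\cn$. So the boundary
gradient estimate and \eqref{4.4} give
$$|v_i|\le C\nu_i\eta_i^\kappa d\le2^{-i}v_0\quad\hbox{on}\ \partial\cn\cap U.$$
By comparison, $|v_i|\le2^{-i}v_0$ everywhere in $U$ outside the collars of the
$i$-th layer. Summing over $i$ shows that $u\ge v_0/2$ in $U$ outside all collars.
Together with \eqref{4.4}, this gives (ii).
\end{proof}

\begin{lem}\label{l4.5}
Let $C_3$ be a fixed constant, and suppose that $\|u\|_j\le C_3\eta_j^\kappa$. Let
$E_z$ be a cell of the $j$-th layer in a window of sign $\pm$. Then $\pm u\ge0$ on
$E_z$. If $a_z=b_j$, then $\pm\int_{E_z}u\gs\ell_jb_j^n$.
\end{lem}

\begin{proof}
Again we take the positive sign. Let $\cn$ be the collar of the window. Let
$\psi(y)$ be the solution of $\cl\psi=0$ in $\{d\le1/\nu\}$ which depends only on
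$|y-q|$, vanishes for $|y-q|=r$, and has inward derivative $1$ there. Since
$1/\nu\ll r$, we have $d/2\le|\psi|\le2d$, with $\psi>0$ inside the tube and
$\psi<0$ outside.

The hypothesis and the boundary gradient estimate give $|u|\le\epsilon|\psi|$ on
$\partial\cn\cap O$, where $\epsilon\equiv C\nu\eta_j^\kappa\le\ell_j/4$. With
Lemma \ref{l4.4} (ii), this shows that
$$u-\epsilon\psi\ge\tfrac14\ell_j\psi^+$$
on $\partial\cn$. Both sides vanish on $\cn\setminus\Omega_a$, and $\psi^+$ is a
subsolution. So the inequality holds throughout $\cn$. In particular, $u\ge0$ on
$E_z$.

If $a_z=b$, then $B(z,b)\subset\Omega_a\cap\cn$. In this ball, $u-\epsilon\psi$ is
a nonnegative solution, and it is $\gs\ell_jb$ at a point of $B(z,b/2)$. By
Harnack's inequality, $u\gs\ell_jb$ on $\Sigma_j\cap B(z,b/2)$, which gives the
bound on the integral.
\end{proof}

\subsection{Choice of the apertures}

\begin{proof}[Proof of Theorem \ref{t4.1}]
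For $a\in\ca$, take $\lz=\lz_a$ in the definition of $P$ and set
$$h_j(a)\equiv\sum_{j_0\le i<j}P(u_a|_{\Sigma_i}),\qquad
\gamma_j(a)\equiv\gamma_j[h_j(a),\lz_a].$$
By Lemma \ref{l4.4} (i) and \eqref{4.1},
\begin{equation}\label{4.5}
|u_a-h_j(a)|\ls\eta_j^\kappa\quad\hbox{in}\ O.
\end{equation}
For a cell $E_z$ of the $j$-th layer in a window of sign $\pm$, define the actual
and the required masses by
$$m_z(a)\equiv\pm\int_{E_z}u_a,\qquad m_z^*(a)\equiv\pm\int_{E_z}\gamma_j(a).$$
By Lemmas \ref{l4.1} (ii) and \ref{l4.2}, these are continuous on $\ca$, and
\begin{equation}\label{4.6}
0\le m_z^*(a)\ls\eta_j^{3/4}b_j^{n-1}.
\end{equation}

Consider the map of $\ca$ into itself which replaces each $a_z$ by the point of
$[0,b_j]$ nearest to $a_z+m_z^*(a)-m_z(a)$. It is continuous, and $\ca$ is a
compact convex subset of $\rr^{\mathbb N}$. By the Schauder--Tychonoff theorem, it
has a fixed point $a$, which we now drop from the notation.

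If $0<a_z<b_j$, then $m_z=m_z^*$. If $a_z=0$, then $0\le m_z^*\le m_z=0$. Thus,
for every cell,
\begin{equation}\label{4.7}
\hbox{either}\quad m_z=m_z^*,\qquad\hbox{or}\quad a_z=b_j\ \hbox{and}\ m_z\le m_z^*.
\end{equation}

We show by induction that $\|h_j\|_j\le\eta_j$. This holds for $j=j_0$, since
$h_{j_0}=0$. Suppose that it holds for $j$. By \eqref{4.5},
\begin{equation}\label{4.8}
\|u\|_j\ls\eta_j^\kappa,
\end{equation}
so Lemma \ref{l4.5} applies. If $a_z=b_j$ for some cell of the $j$-th layer, then
$m_z\gs\ell_j\eta_j^{1/2}b_j^{n-1}$. Since $\ell_j\eta_j^{-1/4}\to\infty$, this
contradicts \eqref{4.6} and \eqref{4.7}. Hence $u-\gamma_j$ has integral zero over
every cell of the $j$-th layer. As $u$ has constant sign on each of these cells,
$$\|u\|_{L^1(\Sigma_j)}=\|\gamma_j\|_{L^1(\Sigma_j)}\ls\eta_j^{3/4}.$$
Now $h_{j+1}=h_j+P\gamma_j+P(u|_{\Sigma_j}-\gamma_j)$, and Lemmas \ref{l4.2} (ii)
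and \ref{l4.3} give
$$\|h_{j+1}\|_{j+1}\le\eta_{j+1}/2+j^C\eta_j^{5/4}\le\eta_{j+1}.$$
This closes the induction.

Thus \eqref{4.8} holds for all $j$, and therefore $u=0$ on $I\times D_1$. By Lemma
\ref{l4.2} (i), some $m_z^*=m_z$ is nonzero, so $a\ne0$. By Lemma \ref{l4.1}
(iii), $\Omega\equiv\Omega_a$ is a fine domain. Theorem \ref{t4.1} is proved.
\end{proof}

\begin{rem}
The assumption $n\ge4$ enters through \eqref{4.2}. When $n=3$, a tube of radius
$r$ has capacity comparable to $1/\log(1/r)$, and the capacities of the layers are
no longer summable. We do not know whether unique continuation holds on all
bounded fine domains of $\rr^3$.
\end{rem}

\section{Applications}

We first apply Theorem \ref{t3.1}, with the classical arguments, and then the
construction of Section 4.

\begin{prop}\label{p5.1}
Let $\Omega\subset\rr^2$ be a bounded fine domain and $k\ge1$.

{\rm(i)} If $U\subset\Omega$ is nonempty and finely open with
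$|\Omega\setminus U|>0$, then $\lz_k(U)>\lz_k(\Omega)$.

{\rm(ii)} Each eigenfunction for $\lz_k(\Omega)$ has at most $k$ nodal domains.
\end{prop}

\begin{proof}
Suppose that the Rayleigh quotient is at most $\lz_k(\Omega)$ on a $k$-dimensional
subspace of $H^1_0(\Omega)$. This subspace contains a nonzero function orthogonal
to the first $k-1$ eigenfunctions, and such a function is an eigenfunction.

If (i) fails, apply this to the span of the first $k$ eigenfunctions of $U$. If an
eigenfunction $u$ for $\lz_k(\Omega)$ has distinct nodal domains
$G_1,\dots,G_{k+1}$, apply it to the span of $u\chi_{G_1},\dots,u\chi_{G_k}$,
which lie in $H^1_0(\Omega)$ by (P3). In both cases we obtain an eigenfunction
vanishing on a subset of $\Omega$ of positive measure, contrary to Theorem
\ref{t3.1}.
\end{proof}

\begin{prop}\label{p5.2}
Let $n\ge4$.

{\rm(i)} There are a bounded fine domain $\Omega\subset\rr^n$ and a closed ball
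$\overline B\subset\Omega$ such that
$\lz_2(\Omega\setminus\overline B)=\lz_2(\Omega)$.

{\rm(ii)} For every $k\ge3$, there is a bounded fine domain in $\rr^n$ on which an
eigenfunction for $\lz_k$ has at least $2k-2$ nodal domains.
\end{prop}

\begin{proof}
Let $\Omega$, $u$ and $\lz=\lz_2(\Omega)$ be as in Section 4. If
$\overline B\subset I\times D_1$, then $u^+$ and $u^-$ belong to
$H^1_0(\Omega\setminus\overline B)$. So $\lz_2(\Omega\setminus\overline B)\le\lz$,
and (i) follows by monotonicity.

For (ii), let $N\equiv k-1$. For $0\le i<N$, let $\Omega_i$ and $u_i$ be the
translates of $\Omega$ and $u$ by $(2iL,0)$. Define
$$\Omega^*\equiv\bigcup_{i=0}^{N-1}\Omega_i\ \cup\
\big[(0,\,2(N-1)L+\pi)\times D_{1/4}\big].$$
This is a fine domain, because the added corridor meets every $\Omega_i$.

Let $\xi(y)$ be smooth, supported in $D_{1/2}$, and equal to $1$ on $D_{1/4}$. If
$v\in H^1_0(\Omega^*)$, then $(1-\xi)v$ is a sum of elements of the spaces
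$H^1_0(\Omega_i)$. The function $\xi v$ is supported in $\{|y|<1/2\}$, where every
$u_i$ vanishes. Thus $u_0,\dots,u_{N-1}$ are eigenfunctions of $\Omega^*$ with
eigenvalue $\lz$.

The set $\Omega^*$ is contained in the union of $N$ disjoint translates of $K$ and
the corridor. By Lemma \ref{l2.1} and scaling, the $(2N+1)$-st eigenvalue of this
union is $(\mu_3+o(1))L^{-2}$ as $L\to\infty$. On the other hand,
$\lz\le\lz_1(R^+)=(\mu_2+o(1))L^{-2}$. So, if $L$ was chosen large enough in terms
of $N$, then
$$\lz_N(\Omega^*)\le\lz_1(R)<\lz<\lz_{2N+1}(\Omega^*).$$
Since $\lz$ has multiplicity at least $N$, it follows that
$\lz=\lz_{N+1}(\Omega^*)=\lz_k(\Omega^*)$. The functions $u_i$ live in disjoint
open sets, and each changes sign. Hence their sum has at least $2N=2k-2$ nodal
domains.
\end{proof}

\begin{thebibliography}{99}

\bibitem{al} G. Alessandrini, On Courant's nodal domain theorem, Forum Math. 10
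(1998), 521--532.

\bibitem{ag} D. H. Armitage and S. J. Gardiner, Classical Potential Theory,
Springer, London, 2001.

\bibitem{bb} A. Bj\"orn and J. Bj\"orn, A uniqueness result for functions with zero
fine gradient on quasiconnected and finely connected sets, Ann. Sc. Norm. Super.
Pisa Cl. Sci. (5) 21 (2020), 293--301.

\bibitem{bmpv} D. Bucur, D. Mazzoleni, A. Pratelli and B. Velichkov, Lipschitz
regularity of the eigenfunctions on optimal domains, Arch. Ration. Mech. Anal. 216
(2015), 117--151.

\bibitem{bd} G. Buttazzo and G. Dal Maso, An existence result for a class of shape
optimization problems, Arch. Rational Mech. Anal. 122 (1993), 183--195.

\bibitem{f72} B. Fuglede, Finely Harmonic Functions, Lecture Notes in Math. 289,
Springer, Berlin, 1972.

\bibitem{f99} B. Fuglede, The Dirichlet Laplacian on finely open sets, Potential
Anal. 10 (1999), 91--101.

\bibitem{fmz} N. Fusco, S. Mukherjee and Y. R.-Y. Zhang, A variational
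characterisation of the second eigenvalue of the $p$-Laplacian on quasi open sets,
Proc. Lond. Math. Soc. (3) 119 (2019), 579--612.

\bibitem{jk} D. Jerison and C. E. Kenig, Unique continuation and absence of
positive eigenvalues for Schr\"odinger operators, Ann. of Math. (2) 121 (1985),
463--494.

\bibitem{ks} M. Keller and M. Schwarz, Courant's nodal domain theorem for
positivity preserving forms, J. Spectr. Theory 10 (2020), 271--309.

\bibitem{kn} C. E. Kenig and N. Nadirashvili, A counterexample in unique
continuation, Math. Res. Lett. 7 (2000), 625--630.

\bibitem{km} T. Kilpel\"ainen and J. Mal\'y, Supersolutions to degenerate elliptic
equations on quasi open sets, Comm. Partial Differential Equations 17 (1992),
371--405.

\bibitem{kt} H. Koch and D. Tataru, Sharp counterexamples in unique continuation
for second order elliptic equations, J. Reine Angew. Math. 542 (2002), 133--146.

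\bibitem{kl} D. Kriventsov and F. Lin, Regularity for shape optimizers: the
degenerate case, Comm. Pure Appl. Math. 72 (2019), 1678--1721.

\bibitem{ly} T. J. Lyons, Finely harmonic functions need not be quasi-analytic,
Bull. London Math. Soc. 16 (1984), 413--415.

\bibitem{mv} J. J. Manfredi and E. Villamor, An extension of Reshetnyak's theorem,
Indiana Univ. Math. J. 47 (1998), 1131--1145.

\bibitem{wo} T. H. Wolff, Counterexamples with harmonic gradients in $\rr^3$, in:
Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton Univ. Press,
Princeton, 1995, 321--384.

\end{thebibliography}

\end{document}
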